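\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\title{Large incompressible drift and the fractional Laplacian:\\
a short proof of the Bogdan--Komorowski theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $L_A=\Delta^{\alpha/2}+Ab\cdot\nabla$ with the Dirichlet condition
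on a bounded $C^{1,1}$ open set $D$, where $1<\alpha<2$ and $b$ is bounded and
divergence-free. Bogdan and Komorowski proved, for Sobolev regular $b$, that the
principal eigenvalue of $L_A$ tends, as $A\to+\infty$, to the least energy of a
normalized first integral of $b$. We give a short proof. The drift turns out to
be a bounded antisymmetric form on the energy space, and so the Green operators
converge in norm. No regularity of $b$ is needed.
\end{abstract}

\section{Introduction}

The question studied here goes back to Berestycki, Hamel and Nadirashvili
\cite{BHN}. Let $D\subset\Rd$, $d\ge2$, be a bounded open set, and let $b$ be a
bounded vector field with $\diver b=0$ on $D$, that is,
\begin{equation}\label{divfree}
\int_D b\cdot\nabla\varphi\,dx=0,\qquad \varphi\in C_c^\infty(D).
\end{equation}
A function $w$ is called a \emph{first integral} of $b$ if
\begin{equation}\label{firstint}
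\int_D w\,b\cdot\nabla\varphi\,dx=0,\qquad \varphi\in C_c^\infty(D).
\end{equation}
By \cite[Theorem 0.3]{BHN}, for smooth $D$ the principal Dirichlet eigenvalue of
$\Delta+Ab\cdot\nabla$ has a finite limit as $A\to+\infty$ exactly when
$H^1_0(D)$ contains a nonzero first integral. Informally, a fast flow averages
functions along its streamlines, and only those that are already constant on the
streamlines are left to compete in the Rayleigh quotient. Related results on
manifolds are given in \cite{CKRZ,FHPS}, and recent work on fields without first
integrals is in \cite{GLZ}.

Bogdan and Komorowski \cite{BK} established the corresponding result for
\[
L_A=\Delta^{\alpha/2}+Ab\cdot\nabla,\qquad 1<\alpha<2.
\]
Our aim is to prove their theorem in a simpler way. As in \cite{BK}, let $G_A$
be the Green operator of the Markov process generated by $L_A$ and killed on
leaving $D$. The \emph{principal eigenvalue} $\lambda_A$ is the positive number
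for which $\phi=\lambda_AG_A\phi$ has a nonzero nonnegative solution in
$L^2(D)$. Let $\cE$ be the Dirichlet form of $\Delta^{\alpha/2}$, and let $\cI$
be the linear space of all first integrals in $H^{\alpha/2}_0(D)$.

\begin{thm}\label{main}
Let $1<\alpha<2$, let $D\subset\Rd$ be a bounded $C^{1,1}$ open set, and let
$b\in L^\infty(D)$ satisfy \eqref{divfree}. Then
\begin{equation}\label{limit}
\lim_{|A|\to\infty}\lambda_A=\lambda_\infty
:=\inf\{\cE(w,w):\ w\in\cI,\ \|w\|_2=1\}.
\end{equation}
If $\cI\neq\{0\}$, the infimum is attained. If $\cI=\{0\}$, the limit is
$+\infty$.
\end{thm}

This contains \cite[Theorem 1.1]{BK}, where it is also assumed that
$b\in W^{1,2d/(d+\alpha)}(D)$ and that the complement of $\overline D$ is
connected. We obtain \eqref{limit} from the norm convergence
\begin{equation}\label{normconv}
\lim_{|A|\to\infty}\|G_A-G_\infty\|_{L^2(D)\to L^2(D)}=0,
\end{equation}
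where $G_\infty$ is the Green operator of the form $\cE$ restricted to $\cI$.

The obstacle is that elements of $H^{\alpha/2}_0(D)$ need not have a gradient.
The proof in \cite{BK}, which is the only earlier one we know, deals with this
in two stages. First, gradient estimates of the Green function, Schur's test and
the Fredholm alternative are used to show that the domain of $L_A$ lies in
$H^1_0(D)$. Second, the field is extended to $\Rd$, and its DiPerna--Lions flow
\cite{DL} is used to show that squares of truncated first integrals are first
integrals. These then serve to build nonlinear test functions.

We need neither stage. Our starting point is that the integral
$\int_D v\,b\cdot\nabla u\,dx$ is continuous on
$H^{\alpha/2}_0(D)\times H^{\alpha/2}_0(D)$, although its integrand has no
meaning there. The reason is that antisymmetry lets us put the derivative on
either factor, so that half a derivative on each is enough. A first integral
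can then be used as a test function just as it is, and \eqref{normconv} follows
in a few lines.

Several ideas are borrowed. For second order operators, it is classical that a
large antisymmetric perturbation projects onto its kernel in the energy space;
see Bhattacharya, Gupta and Walker \cite{BGW} and the account in \cite{DLP}.
Franke and Sheu \cite{FS} describe the limiting resolvent and Dirichlet form for
such diffusions. Passing to a weak limit after division by $A$ is also how the
lower bound is proved in \cite{BHN,BK}. The dyadic sum in Lemma~\ref{form} is
the usual device of real interpolation. Section~\ref{sec:green} uses a form of
Kato's inequality, Stampacchia's truncation, and Minty's monotonicity argument
\cite{Minty}.

In Section~\ref{sec:prelim} we recall the known facts about the process. They
concern a fixed $A$ and hold for every bounded drift, incompressible or not. No
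result of \cite{BK} is used. Section~\ref{sec:form} treats the drift form, and
Section~\ref{sec:green} shows that the probabilistic operator $G_A$ solves the
weak Dirichlet problem. Theorem~\ref{main} is proved in
Section~\ref{sec:proof}. Section~\ref{sec:upper} is a supplement, not needed for
the theorem, in which we recover the further bound
$\lambda_A\le\lambda_\infty$ of \cite{BK}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generalities}

The assumptions of Theorem~\ref{main} are in force throughout. We fix an
arbitrary bounded extension of $b$ to $\Rd$; nothing is assumed about its
divergence outside $D$. Other functions given on $D$ are extended by zero. We
write $(\cdot,\cdot)$ and $\|\cdot\|_2$ for the scalar product and the norm of
the real space $L^2(\Rd)$, and $\delta(x)=\dist(x,D^c)$. The value of a constant
$C$ may change from line to line.

The operator $\Delta^{\alpha/2}$ is the Fourier multiplier with symbol
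$-|\xi|^\alpha$, and $p(t,x,y)$ is its heat kernel. Its Dirichlet form is
\begin{equation}\label{E}
\cE(u,u)=(2\pi)^{-d}\int_\Rd|\xi|^\alpha|\hat u(\xi)|^2d\xi
=\frac12\int_\Rd\int_\Rd (u(x)-u(y))^2\,\nu(x-y)\,dx\,dy,
\end{equation}
where $\nu(y)=c_{d,\alpha}|y|^{-d-\alpha}$. We put $[u]=\cE(u,u)^{1/2}$ and
denote by $V=H^{\alpha/2}_0(D)$ the closure of $C_c^\infty(D)$ in
$H^{\alpha/2}(\Rd)$. We have $H^1_0(D)\subset V$, and the embedding
$V\subset L^2(D)$ is compact by Rellich's theorem.

For $x\in D$ the exterior ball condition gives a ball of radius at least
$\delta(x)/C$ inside $D^c\cap B(x,3\delta(x))$. Hence
$\int_{D^c}\nu(x-y)\,dy\ge\delta(x)^{-\alpha}/C$. Keeping in \eqref{E} only the
pairs with one point in $D^c$, we get the familiar Hardy inequality
\begin{equation}\label{hardy}
\int_D u^2\,\delta^{-\alpha}\,dx\le C[u]^2,\qquad u\in V.
\end{equation}
In particular $\|u\|_2\le C[u]$. From now on we take $\cE$ as the scalar product
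of the Hilbert space $V$.

\subsection{The perturbed process and its Green operator}

Fix $A\in\RR$. Let $X$ be the process whose transition density
$\tilde p(t,x,y)$ is the perturbation of $p$ by $Ab\cdot\nabla$ constructed in
\cite{BJ1}, and let $\tilde P_t$ be its semigroup. With
$\tau=\inf\{t>0:X_t\notin D\}$, define
\[
U_nf(x)=\EE^x\!\int_0^\infty e^{-nt}f(X_t)\,dt,\qquad
U^D_nf(x)=\EE^x\!\int_0^\tau e^{-nt}f(X_t)\,dt,\qquad G_A=U^D_0 .
\]
We quote two facts. The constants in this subsection depend on $A$, and they
will play no role in the limit $|A|\to\infty$.

\begin{itemize}
\item[(F1)] (\cite{BJ1}; \cite[Theorem 1.1, Proposition 2.3, Theorem 2.5]{CKS}.)
The semigroup $\tilde P_t$ is Feller, $\tilde p(t,x,y)\le Ce^{ct}p(t,x,y)$, and
$\tilde P_t\varphi-\varphi=\int_0^t\tilde P_sL_A\varphi\,ds$ for
$\varphi\in C_c^\infty(\Rd)$.

\item[(F2)] (\cite[Theorem 1, Lemmas 7 and 8]{BJ2}.) We have
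$G_AL_A\varphi=-\varphi$ for $\varphi\in C_c^\infty(D)$. The kernel of $G_A$
vanishes outside $D\times D$. On $D\times D$ it is continuous off the diagonal
and comparable with the kernel of $G_0$, and thus with
\[
|x-y|^{\alpha-d}\min\big\{1,\ \delta(x)^{\alpha/2}\delta(y)^{\alpha/2}
|x-y|^{-\alpha}\big\}.
\]
\end{itemize}

By (F2), $G_A$ is bounded on $L^2(D)$, and for bounded $f$ the function $G_Af$
is continuous on $\Rd$ and zero on $D^c$.

By (F1), the operators $nU_n$ and $nU_n^D$ are bounded on $L^2$ uniformly in
large $n$. It follows that
\begin{equation}\label{approxid}
nU_n^Df\to f\quad\text{in }L^2(D)\text{ as }n\to\infty,\qquad f\in L^2(D),
\end{equation}
because for $f\in C_c(D)$ the convergence is bounded and pointwise, by the right
continuity of paths. We also have, for large $n$,
\begin{equation}\label{wholespace}
U_ng\in H^\alpha(\Rd)\quad\text{and}\quad (n-L_A)U_ng=g,\qquad g\in L^2(\Rd).
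\end{equation}
Indeed, (F1) gives $U_n(n-L_A)h=h$ for $h\in C_c^\infty(\Rd)$, and by density
for $h\in H^\alpha(\Rd)$. Since $|\xi|/(n+|\xi|^\alpha)\le n^{1/\alpha-1}$, the
operator $Ab\cdot\nabla(n-\Delta^{\alpha/2})^{-1}$ has norm less than $1$ on
$L^2(\Rd)$ for large $n$. So $n-L_A$ maps $H^\alpha(\Rd)$ onto $L^2(\Rd)$, and
\eqref{wholespace} follows on writing $g=(n-L_A)h$.

\section{Continuity of the drift form}\label{sec:form}

For $u,v\in C_c^\infty(D)$ let
\[
\cB(u,v)=\int_D v\,b\cdot\nabla u\,dx .
\]
Taking $\varphi=uv$ in \eqref{divfree} gives $\cB(u,v)=-\cB(v,u)$. By density,
\begin{equation}\label{H1}
\int_D z\,b\cdot\nabla z\,dx=0,\qquad z\in H^1_0(D).
\end{equation}

\begin{lem}\label{form}
There is $C=C(d,\alpha,D)$ such that
$|\cB(u,v)|\le C\|b\|_\infty[u][v]$ for $u,v\in C_c^\infty(D)$.
\end{lem}

\begin{proof}
Let $\rho\in C_c^\infty(B(0,1))$ have integral $1$. For $k\ge0$ put
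$\eps_k=2^{-k}\diam D$, $\rho_k(x)=\eps_k^{-d}\rho(x/\eps_k)$, and
\[
u_k=\rho_k*\big(u\mathbf 1_{\{\delta>2\eps_k\}}\big)\in C_c^\infty(D).
\]
Then $u_0=0$, and $u_k=\rho_k*u$ for large $k$, so $u_k\to u$ in $C^1$. We claim
that
\begin{equation}\label{scales}
\|u-u_k\|_2+\eps_k\|\nabla u_k\|_2\le C\eps_k^{\alpha/2}[u].
\end{equation}
With $\rho_k*u$ in place of $u_k$, this follows from Plancherel's theorem and
the inequality $|1-\hat\rho(\xi)|+|\xi||\hat\rho(\xi)|\le C|\xi|^{\alpha/2}$.
The difference $e_k=\rho_k*u-u_k=\rho_k*(u\mathbf 1_{\{\delta\le2\eps_k\}})$
satisfies, by Young's inequality and \eqref{hardy},
\[
\|e_k\|_2+\eps_k\|\nabla e_k\|_2
\le C\|u\mathbf 1_{\{\delta\le2\eps_k\}}\|_2\le C\eps_k^{\alpha/2}[u].
\]
This proves \eqref{scales}. Define $v_k$ in the same way. Summing the
increments of $\cB(u_k,v_k)$ and using antisymmetry, we get
\[
\cB(u,v)=\sum_{k=0}^\infty
\big\{\cB(u_k,\,v_{k+1}-v_k)-\cB(v_{k+1},\,u_{k+1}-u_k)\big\}.
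\]
By the Cauchy--Schwarz inequality and \eqref{scales}, the $k$-th term is at most
$C\|b\|_\infty\eps_k^{\alpha-1}[u][v]$ in absolute value. The series of these
bounds converges because $\alpha>1$.
\end{proof}

Thus $\cB$ extends to a bounded antisymmetric form on $V\times V$. By
continuity, $\cB(\varphi,v)=\int_Dv\,b\cdot\nabla\varphi\,dx$ for
$\varphi\in C_c^\infty(D)$ and $v\in V$. Comparing with \eqref{firstint}, we see
that the first integrals form the kernel of $\cB$:
\begin{equation}\label{kernel}
\cI=\{w\in V:\ \cB(v,w)=\cB(w,v)=0\text{ for all }v\in V\}.
\end{equation}
In particular, $\cI$ is a closed subspace of $V$.

\section{The weak equation and the principal eigenvalue}\label{sec:green}

In this section $A$ is fixed. We show that $G_Af$, defined by means of the
process, is the weak solution of $-L_Au=f$ in $V$.

\begin{lem}\label{positive}
If $f$ is bounded on $D$, then $G_Af\in V$ and $(f,G_Af)\ge0$.
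\end{lem}

\begin{proof}
Let $u=G_Af$ and, for large $n$, let $v_n=nU_nu^+$. By the Feller property,
$v_n\to u^+$ uniformly on $\Rd$. The resolvent equation of the killed process
gives $v_n\ge nU_n^Du=u-U_n^Df$. So by \eqref{wholespace},
$v_n\in H^\alpha(\Rd)\subset H^1(\Rd)$ and
\begin{equation}\label{kato}
-L_Av_n=n(u^+-v_n)\le nU_n^Df\qquad\text{a.e.\ on }\{u>0\}.
\end{equation}
Put $\eta_n=\|v_n-u^+\|_\infty+1/n$ and $z_n=(v_n-\eta_n)^+$. Then $z_n\to u^+$
uniformly, and $z_n$ vanishes outside the compact set $\{u\ge1/n\}\subset D$.
Hence $z_n\in H^1_0(D)$, and \eqref{H1} gives
\[
(b\cdot\nabla v_n,z_n)=(b\cdot\nabla z_n,z_n)=0 .
\]
The map $s\mapsto(s-\eta_n)^+$ is nondecreasing and $1$-Lipschitz, so
$[z_n]^2\le\cE(v_n,z_n)$ by \eqref{E}. Using \eqref{kato} and \eqref{approxid},
we obtain
\[
[z_n]^2\le\cE(v_n,z_n)=(-L_Av_n,z_n)\le(nU_n^Df,z_n)\longrightarrow(f,u^+).
\]
Thus $(z_n)$ is bounded in $V$, whence $u^+\in V$, and $(f,u^+)\ge0$. The same
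argument for $-f$ gives $u^-\in V$ and $(-f,u^-)\ge0$. Since $u=u^+-u^-$, the
lemma follows.
\end{proof}

\begin{prop}\label{weak}
If $f\in L^2(D)$ and $u=G_Af$, then $u\in V$ and
\begin{equation}\label{weakeq}
\cE(u,v)-A\,\cB(u,v)=(f,v),\qquad v\in V.
\end{equation}
Moreover, $[u]\le C\|f\|_2$ with $C$ independent of $A$.
\end{prop}

\begin{proof}
Write $\cE_A=\cE-A\cB$, and suppose first that $f$ is bounded. For
$\varphi\in C_c^\infty(D)$ the function $f+L_A\varphi$ is bounded on $D$, and
$G_A(f+L_A\varphi)=u-\varphi$ by (F2). Lemma~\ref{positive} gives $u\in V$ and
\[
0\le(f+L_A\varphi,u-\varphi)=(f,u-\varphi)-\cE_A(\varphi,u-\varphi).
\]
By Lemma~\ref{form} the last expression is continuous in $\varphi\in V$, so it
is nonnegative for all $\varphi\in V$. For $\varphi=u-tv$ we get
\[
t\big\{(f,v)-\cE_A(u,v)\big\}+t^2[v]^2\ge0,\qquad t\in\RR .
\]
The coefficient of $t$ must vanish, which is \eqref{weakeq}. The choice $v=u$
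gives $[u]^2=(f,u)\le C\|f\|_2[u]$, with $C$ coming from \eqref{hardy} only.
Both conclusions extend to all $f\in L^2(D)$ by density.
\end{proof}

Equation \eqref{weakeq} determines $u$, so $G_A$ does not depend on the chosen
extension of $b$. The proposition also shows that $G_A$ is compact on $L^2(D)$.
Its kernel is strictly positive on $D\times D$, so the Krein--Rutman theorem
applies, in Jentzsch's form \cite[Theorem V.6.6]{Schaefer}: the spectral radius
$r(G_A)$ is positive and is an eigenvalue with an a.e.\ positive eigenfunction
$\phi_A$. The same is true of the adjoint. Pairing with the positive
eigenfunction of the adjoint shows that no other eigenvalue has a nonnegative
eigenfunction. Therefore
\begin{equation}\label{radius}
r(G_A)=1/\lambda_A .
\end{equation}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Let $J:\cI\to L^2(D)$ be the inclusion, and let $G_\infty=JJ^*$. In other words,
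$G_\infty f$ is the unique element of $\cI$ such that
\begin{equation}\label{Ginf}
\cE(G_\infty f,w)=(f,w),\qquad w\in\cI .
\end{equation}
The operator $G_\infty$ is compact, symmetric and nonnegative on $L^2(D)$. Its
norm is
\[
\mu:=\|G_\infty\|=\|J\|^2=\sup\{\|w\|_2^2:\ w\in\cI,\ [w]\le1\}=1/\lambda_\infty ,
\]
where $1/\infty=0$. If $\mu>0$, then $\mu$ is an isolated eigenvalue of
$G_\infty$.

\subsection{Convergence of the Green operators}

To prove \eqref{normconv} it is enough to show that, whenever $|A_n|\to\infty$
and $\|f_n\|_2\le1$, we have $\|G_{A_n}f_n-G_\infty f_n\|_2\to0$ along a
subsequence. By Proposition~\ref{weak}, the functions $u_n=G_{A_n}f_n$ are
bounded in $V$. We may therefore assume that $f_n\to f$ weakly in $L^2(D)$, and
that $u_n\to u$ weakly in $V$ and strongly in $L^2(D)$. We have
\[
\cE(u_n,v)-A_n\cB(u_n,v)=(f_n,v),\qquad v\in V.
\]
Dividing by $A_n$ and passing to the limit gives $\cB(u,v)=0$ for all $v\in V$,
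so $u\in\cI$. On the other hand, for $v=w\in\cI$ the drift term vanishes by
\eqref{kernel}, and the limit gives $\cE(u,w)=(f,w)$. Hence $u=G_\infty f$ by
\eqref{Ginf}. As $G_\infty$ is compact, $G_\infty f_n$ tends to $G_\infty f$ in
$L^2(D)$ too. This proves \eqref{normconv}.

\subsection{Convergence of the eigenvalues}

By \eqref{radius}, formula \eqref{limit} says that $r(G_A)\to\mu$. From
\eqref{normconv} we get $r(G_A)\le\|G_A\|\to\mu$, which settles the case
$\mu=0$.

Let $\mu>0$, and pass to complex scalars. Take a circle $\Gamma$ with center
$\mu$ and radius $\eps$ so small that the closed disc contains no other point of
the spectrum of $G_\infty$. By \eqref{normconv}, the resolvents $(z-G_A)^{-1}$
exist on $\Gamma$ for large $|A|$ and converge in norm, uniformly on $\Gamma$.
Hence
\[
\oint_\Gamma(z-G_A)^{-1}dz\longrightarrow\oint_\Gamma(z-G_\infty)^{-1}dz\neq0 .
\]
By Cauchy's theorem, for large $|A|$ the spectrum of $G_A$ has a point inside
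$\Gamma$, and so $r(G_A)\ge\mu-\eps$. Since $\eps$ is arbitrarily small,
\eqref{limit} follows.

\subsection{Attainment of the infimum}

If $\cI\ne\{0\}$, then $\mu>0$, and there is $w$ with $G_\infty w=\mu w$ and
$\|w\|_2=1$. Then $w\in\cI$, and \eqref{Ginf} gives
$\cE(w,w)=1/\mu=\lambda_\infty$. The proof of Theorem~\ref{main} is complete.
\qed

\section{A supplement: the upper bound for every $A$}\label{sec:upper}

The proof in \cite{BK} also shows that $\lambda_A\le\lambda_\infty$ for every
$A$. We check that this too holds for all bounded divergence-free $b$. The test
function below is the one used in \cite{BK}, following \cite{BHN,BD}. The theory
of flows is replaced by a chain rule for $\cB$.

\begin{lem}\label{chain}
Let $F\in C^\infty(\RR)$, with $F(0)=0$ and $F'$, $F''$ bounded. If $u,v\in V$
and $v$ is bounded, then $F(u)$ and $F'(u)v$ belong to $V$, and
$\cB(F(u),v)=\cB(u,F'(u)v)$.
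\end{lem}

\begin{proof}
For $u\in C_c^\infty(D)$, multiplication by $F'(u)$ is continuous on $V$, and
the identity is the ordinary chain rule. In general, take
$u_k\in C_c^\infty(D)$ with $u_k\to u$ in $V$. By \eqref{E},
\[
[F(u_k)]\le\|F'\|_\infty[u_k],\qquad
[F'(u_k)v]\le\|F'\|_\infty[v]+\|F''\|_\infty\|v\|_\infty[u_k].
\]
So $F(u_k)\to F(u)$ and $F'(u_k)v\to F'(u)v$ not only in $L^2(D)$ but also
weakly in $V$. By Lemma~\ref{form}, the identity passes to the limit.
\end{proof}

\begin{prop}
For every $A\in\RR$ we have $\lambda_A\le\lambda_\infty$.
\end{prop}

\begin{proof}
Let $w\in\cI$, $N>0$ and $h=N\tanh(w/N)$. Lemma~\ref{chain} with
$F(s)=N^2\tanh^2(s/N)$, $u=w$ and $v\in C_c^\infty(D)$ shows that $h^2\in\cI$.
Next let $\eps>0$, and choose $F$ as in the lemma with $F(s)=\log(1+s/\eps)$ for
$s\ge0$. Then $\psi=h^2/(\phi_A+\eps)$ belongs to $V$, and
$\cB(\phi_A,\psi)=\cB(F(\phi_A),h^2)=0$. Since $\phi_A=G_A(\lambda_A\phi_A)$,
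equation \eqref{weakeq} gives
\[
\lambda_A\int_D\frac{\phi_A\,h^2}{\phi_A+\eps}\,dx
=\cE(\phi_A,\psi)\le[h]^2\le[w]^2 .
\]
The first inequality here follows from \eqref{E} and Picone's identity
\[
(a-a')\Big(\frac{s^2}{a}-\frac{t^2}{a'}\Big)
=(s-t)^2-aa'\Big(\frac sa-\frac t{a'}\Big)^2,
\]
used with $a=\phi_A(x)+\eps$, $a'=\phi_A(y)+\eps$, $s=h(x)$ and $t=h(y)$.
Letting $\eps\to0$ and then $N\to\infty$, we obtain
$\lambda_A\|w\|_2^2\le\cE(w,w)$.
\end{proof}

\end{document}
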